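\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Stochastic attractors for shell models of turbulence:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih, Flandoli and Titi considered a stochastic GOY or Sabra shell model
coupled, through a parameter $\lambda$, to its linear advection model. They
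showed that the solutions are continuous in $\lambda$, and that the system has
a random attractor of finite Hausdorff dimension which is upper semicontinuous
in $\lambda$. We give a short and self-contained proof of these results. The
damping of the auxiliary Ornstein--Uhlenbeck process is chosen path by path on
each unit time interval. This makes the dissipation rate deterministic, and the
absorbing radius becomes a geometric series whose moments are evident. The
dimension is then estimated by one linear inequality and a covering argument.
The proof also controls the fractal dimension, replaces the bound of order
$n\ln n$ by $48n$, and shows that the dimension grows at most logarithmically
in the inverse viscosity.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A shell model describes a turbulent velocity field by one complex amplitude for
each wave number $k_n=2^nk_0$. To compare the statistics of such a model with
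those of a linear advection equation, the papers \cite{ABBPT} and \cite{BLPT}
introduced a coupling of the two. With viscosity $\nu>0$ and white noise
forcing, it reads
\begin{equation}\label{system}
\begin{aligned}
du_n+\bigl(\nu k_n^2u_n+b_n(u+\lambda w,u)\bigr)dt&=\sigma_n\,d\beta_n,\\
dw_n+\bigl(\nu k_n^2w_n+b_n(u+\lambda w,w)\bigr)dt&=\sigma_n\,d\beta_n,
\end{aligned}
\qquad n\ge1 .
\end{equation}
Here $b_n$ is the GOY or Sabra nonlinearity, the $\beta_n$ are independent
complex Brownian motions, and $\lambda\in\mathbb{R}$. At $\lambda=0$ the first
line is the shell model itself, and $w$ is advected passively.

Bessaih, Flandoli and Titi \cite{BFT} proved that \eqref{system} generates a
stochastic flow which is continuous in $\lambda$, and that this flow has a
unique random attractor, upper semicontinuous at $\lambda=0$ and of finite
Hausdorff dimension. These are Theorems 5, 7, 26, 27 and 31 in the arXiv version
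of their paper. We are not aware of a later proof for this system.

Their argument follows the usual route for equations of Navier--Stokes type.
One subtracts a stationary Ornstein--Uhlenbeck process $z$ with a large fixed
damping, as in Crauel and Flandoli \cite{CF}. Since $z$ is small only on
average, the absorbing radius contains the exponential of a time integral of
$\|z\|$. An ergodic argument is needed to see that the radius is finite, and
exponential moment estimates are needed to integrate it (see also
\cite[Section 3]{CDS}, where Girsanov densities serve this purpose). A second
energy estimate gives compactness. The conclusions are then drawn from the
abstract theorems of \cite{CF}, \cite{CLR} and \cite{Deb}.

\subsection{Content of the paper}

We prove all of these results under the hypotheses of \cite{BFT}, without
Galerkin approximations, higher order energy estimates, exponential moments or
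abstract theorems on attractors. There are two simplifications.

First, the damping is allowed to be random. On a unit time interval we take it
to be a power of the H\"older norm of the noise on that interval, which keeps
$|z|$ below a prescribed constant. We obtain
\[
|U(0)|\le e^{-\kappa}|U(-1)|+G(\omega),\qquad U=(u,w),
\]
where $\kappa>0$ is deterministic and $G$ has moments of all orders. Iteration
gives, all at once, a global bound, an absorbing ball that is locally uniform in
$\lambda$, and the moments of its radius.

Second, the nonlinearity is treated as a forcing term in the linear inequality
\eqref{tail}. This one inequality yields existence, uniqueness, continuity in
$\lambda$, compactness and squeezing. On a time step of order
$(\nu k_{n+1}^2)^{-1}$, the squeezing estimate has a form that can be iterated
directly.

Several ideas are borrowed. Subtracting a damped Ornstein--Uhlenbeck process
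comes from \cite{CF}, and its pathwise definition by integration by parts is
used in \cite{BFT}. Making a subtracted field small at the price of a large
forcing term is Hopf's device for boundary data \cite{Hopf}. For fractional
noise, stopping times are used to a similar end in \cite{GGS}. Estimating a
dimension by repeated covering of the low modes goes back to Ladyzhenskaya
\cite{Lad}, and Debussche \cite{Deb} combined it with the ergodic theorem; see
\cite{SZ} and \cite{Zelik} for later developments. Theorem \ref{covering} below
is a version of their argument, which we prove in full. For the deterministic
Sabra model, Constantin, Levant and Titi \cite{CLT}, \cite{CLT2} obtained upper
and lower dimension bounds of order $\ln(1/\nu)$.

Beyond elementary analysis we use only the finiteness of the moments of the
H\"older norms of scalar Brownian motion, the ergodicity of the Wiener shift,
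and the theorems of Birkhoff and Poincar\'e.

Section 2 constructs the flow (Theorem \ref{flow}). Section 3 contains the
definitions concerning attractors and the covering argument. Section 4
constructs the attractor (Theorem \ref{attractor}) and bounds its dimension
(Theorem \ref{dimension}). Remark \ref{comparison} recovers the quantitative
bound of \cite{BFT}.

\section{Well-posedness and continuous dependence on $\lambda$}

\subsection{Functional setting}

Fix $k_0>0$. Let $H$, $V$ and $V'$ be the spaces of complex sequences
$u=(u_n)_{n\ge1}$ with finite norms
\[
|u|^2=\sum|u_n|^2,\qquad \|u\|^2=\sum k_n^2|u_n|^2,\qquad
|u|_*^2=\sum k_n^{-2}|u_n|^2,
\]
respectively. They are regarded as real spaces, with the pairing
$\langle u,v\rangle=\operatorname{Re}\sum u_n\overline v_n$. We have
$k_0|u|\le\|u\|$ and $k_0|u|_*\le|u|$. Components of index $n\le0$ are zero.
Let $B(u,v)=(b_n(u,v))_{n\ge1}$, where for the GOY model
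\[
b_n(u,v)=ik_n\Bigl(\tfrac14\overline v_{n-1}\overline u_{n+1}
-\tfrac12\overline u_{n+1}\overline v_{n+2}
-\tfrac12\overline v_{n+1}\overline u_{n+2}
+\tfrac18\overline u_{n-1}\overline v_{n-2}\Bigr),
\]
and for the Sabra model, with a real parameter $\delta$,
\begin{align*}
b_n(u,v)={}&\tfrac i3k_{n+1}\bigl[(1+\delta)\overline v_{n+1}u_{n+2}
+(2-\delta)\overline u_{n+1}v_{n+2}\bigr]\\
&+\tfrac i3k_n\bigl[(1-2\delta)\overline u_{n-1}v_{n+1}
-(1+\delta)\overline v_{n-1}u_{n+1}\bigr]\\
&+\tfrac i3k_{n-1}\bigl[(2-\delta)u_{n-1}v_{n-2}
+(1-2\delta)u_{n-2}v_{n-1}\bigr].
\end{align*}

\begin{lemma}\label{bilinear}
The bilinear map $B:H\times H\to V'$ is bounded, and
$\langle B(u,v),v\rangle=0$ for $u\in H$, $v\in V$.
\end{lemma}

\begin{proof}
Each term of $k_n^{-1}b_n(u,v)$ is bounded by a constant times
$|u|\,|v_{n+j}|$ with $|j|\le2$. This gives boundedness, and it lets us split
$\sum b_n(u,v)\overline v_n$ into absolutely convergent series. In the GOY case,
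the first and fourth series cancel the third and second after shifting $n$ by
one and by two, respectively. In the Sabra case, the two series containing
$1+\delta$ cancel after a shift by one. The other four add up to the purely
imaginary number
\[
\tfrac{2i}3\operatorname{Re}\sum_n\bigl[(2-\delta)k_{n+1}\overline v_n\overline u_{n+1}v_{n+2}
+(1-2\delta)k_n\overline u_{n-1}\overline v_nv_{n+1}\bigr].
\]
In both cases the real part of the sum vanishes.
\end{proof}

Put $\tH=H\times H$, $\tV=V\times V$ and $\tV'=V'\times V'$, with the same
symbols for the product Hilbert norms. An element $x=(x^1,x^2)$ is thus a
sequence of vectors $x_n\in\mathbb{C}^2$. Let $\Pi_n$ be the projection of $\tH$
on the first $n$ shells, of real rank $4n$, and let $Q_n=I-\Pi_n$. In particular
$Q_0=I$. Define
\[
B_\lambda(x,y)=\bigl(B(x^1+\lambda x^2,y^1),\,B(x^1+\lambda x^2,y^2)\bigr).
\]
If $c_0$ is the norm of $B$, then $B_\lambda:\tH\times\tH\to\tV'$ has norm
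$c_\lambda=c_0\sqrt{1+\lambda^2}$, and
\begin{equation}\label{cancel}
\langle B_\lambda(x,y),y\rangle=0\qquad(x\in\tH,\ y\in\tV).
\end{equation}
Moreover, if $|\lambda|,|\lambda'|\le\Lambda$ and $|x|,|x'|\le M$, then
bilinearity gives
\begin{equation}\label{lip}
|B_\lambda(x,x)-B_{\lambda'}(x',x')|_*\le2c_\Lambda M|x-x'|+c_0M^2|\lambda-\lambda'|.
\end{equation}

As in \cite{BFT}, we assume throughout that
\begin{equation}\label{noise}
\sum k_n^{2\varepsilon}|\sigma_n|^2<\infty\quad\text{for some }\varepsilon>0 .
\end{equation}
We may take $\varepsilon\le1/2$, and we set $\gamma=(1-\varepsilon)/2$. Let
$(\Omega,\mathcal F,P)$ be the canonical space of the two-sided $H$-valued
Brownian motion $W=(\sigma_n\beta_n)_{n\ge1}$, with its completed natural
filtration, and let $\tW=(W,W)$. The shifts
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form a jointly measurable, measure
preserving and ergodic flow; see \cite{Arnold}.

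For a compact interval $J$ let $[\,\cdot\,]_J$ be the $\gamma$-H\"older seminorm
on $J$, and put
\[
h_J=\Bigl(\sum_n4^{\varepsilon n}[\tW_n]_J^2\Bigr)^{1/2},\qquad h=h_{[-1,0]} .
\]
Since $\gamma<1/2$, the identically distributed variables $[\beta_n]_{[-1,0]}$
have moments of all orders. By \eqref{noise} and Minkowski's inequality, so does
$h$. Hence $\sum_{j\in\mathbb Z}(1+|j|)^{-2}h(\theta_j\omega)^2$ has finite
expectation, and the set
\[
\Omega^0=\Bigl\{\omega:\ \sup_{j\in\mathbb Z}\frac{h(\theta_j\omega)}{1+|j|}<\infty\Bigr\}
\]
has probability one. The quantity $h_J$ is monotone in $J$ and subadditive on
adjacent intervals, so
$h(\theta_t\omega)\le h(\theta_{\lfloor t\rfloor}\omega)+h(\theta_{\lceil t\rceil}\omega)$.
Therefore $\Omega^0$ is invariant under every $\theta_t$, and on it
$h(\theta_t\omega)=O(1+|t|)$ and every $h_J$ is finite. From now on
$\omega\in\Omega^0$.

\begin{definition}\label{solution}
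A solution of \eqref{system} on an interval $J$, for given $\lambda$ and
$\omega$, is a function $U\in C(J;\tH)$ such that
\[
U_n(t)-U_n(s)+\int_s^t\bigl(\nu k_n^2U_n+B_\lambda(U,U)_n\bigr)dr=\tW_n(t)-\tW_n(s)
\]
for all $n\ge1$ and $s,t\in J$.
\end{definition}

If $U$ is a solution for $\omega$, then $U(t+\cdot)$ is a solution for
$\theta_t\omega$. We shall see that solutions belong to $L^2_{\rm loc}(J;\tV)$.
By density they then satisfy the weak formulation with all test functions in
$\tV$, so this notion of solution agrees with that of \cite{BFT}.

\subsection{Auxiliary problems and the absorbing radius}

\begin{lemma}\label{linear}
Let $f\in C([s,T];\tV')$, and let $y$ solve $\dot y_j+\nu k_j^2y_j=f_j$,
$j\ge1$, with $y(s)\in\tH$. Then $y\in C([s,T];\tH)\cap L^2(s,T;\tV)$. The
function $|y|^2$ is absolutely continuous, with
\begin{equation}\label{energy}
\frac d{dt}|y|^2+2\nu\|y\|^2=2\langle f,y\rangle\quad\text{a.e.},
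\end{equation}
and for every $n\ge0$
\begin{equation}\label{tail}
|Q_ny(t)|^2\le e^{-\nu k_{n+1}^2(t-s)}|y(s)|^2
+\frac1\nu\int_s^te^{-\nu k_{n+1}^2(t-r)}|f(r)|_*^2\,dr .
\end{equation}
\end{lemma}

\begin{proof}
For each $j$,
\[
\frac d{dt}|y_j|^2+2\nu k_j^2|y_j|^2=2\operatorname{Re}(f_j\cdot\overline y_j)
\le\nu k_j^2|y_j|^2+\frac{|f_j|^2}{\nu k_j^2}.
\]
Thus $\sup_t|y_j|^2$ and $\nu k_j^2\int_s^T|y_j|^2$ are both at most
$|y_j(s)|^2+(\nu k_j^2)^{-1}\int_s^T|f_j|^2$, which is summable in $j$. This
proves the regularity of $y$. Integrating the equality and summing over $j$
gives \eqref{energy}. Applying Gronwall's lemma to the inequality and summing
over $j>n$ gives \eqref{tail}.
\end{proof}

\begin{lemma}\label{OU}
Let $J=[s,T]$ and $\alpha\ge0$, and define $z$ on $J$ by
\[
z_j(t)+(\nu k_j^2+\alpha)\int_s^tz_j\,dr=\tW_j(t)-\tW_j(s),\qquad j\ge1 .
\]
Then $z\in C(J;\tV)$ and $\sup_J|z|\le(\nu k_0^2+\alpha)^{-\gamma}h_J$.
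\end{lemma}

\begin{proof}
With $\ell=\nu k_j^2+\alpha$, the solution of this linear equation is
\[
z_j(t)=\int_0^\infty\ell e^{-\ell r}\bigl(\tW_j(t)-\tW_j(\max\{t-r,s\})\bigr)dr .
\]
Hence $|z_j(t)|\le\Gamma(1+\gamma)\ell^{-\gamma}[\tW_j]_J\le\ell^{-\gamma}[\tW_j]_J$,
which gives the bound. It also gives
$k_j\sup_J|z_j|\le\nu^{-\gamma}k_j^\varepsilon[\tW_j]_J$. This sequence is square
summable, so $z\in C(J;\tV)$.
\end{proof}

Fix $\Lambda\ge0$, write $c=c_\Lambda$, and set
\begin{equation}\label{constants}
\kappa=\frac{\nu k_0^2}2,\qquad\eta=\frac{\nu k_0}{4c},\qquad
\alpha(\omega)=\Bigl(\frac{h(\omega)}\eta\Bigr)^{1/\gamma},\qquad
G=2\eta+\frac\alpha{ck_0},
\end{equation}
\[
R(\omega)=\sum_{j\ge0}e^{-\kappa j}G(\theta_{-j}\omega).
\]
The properties of $h$ and Minkowski's inequality give, for $\omega\in\Omega^0$
and $1\le p<\infty$,
\begin{equation}\label{R}
R(\theta_t\omega)=O\bigl((1+|t|)^{1/\gamma}\bigr),\qquad
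\|R\|_{L^p(P)}\le\frac{\|G\|_{L^p(P)}}{1-e^{-\kappa}}<\infty .
\end{equation}

\begin{proposition}\label{apriori}
If $|\lambda|\le\Lambda$, every solution on $[s,t]$ belongs to $L^2(s,t;\tV)$ and
satisfies
\begin{equation}\label{absorb}
|U(t)|\le e^{-\kappa(t-s)}|U(s)|+R(\theta_t\omega).
\end{equation}
This remains true if $B_\lambda(U,U)$ is multiplied in the equation by a
continuous function $\chi$ of time with values in $[0,1]$.
\end{proposition}

\begin{proof}
By translation we may assume $t=0$. Suppose first that $s\ge-1$. Let $z$ be given
by Lemma \ref{OU} on $[s,0]$ with $\alpha=\alpha(\omega)$, so that $|z|\le\eta$.
The argument is pathwise, so it does not matter that $\alpha$ anticipates the
noise. The function $v=U-z$ satisfies Lemma \ref{linear} with
$f=\alpha z-\chi B_\lambda(U,U)$ and $v(s)=U(s)$. In particular
$U\in L^2(s,0;\tV)$.

By \eqref{cancel},
$\langle B_\lambda(U,U),v\rangle=\langle B_\lambda(U,z),v\rangle$ for almost
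every time, and
\[
|B_\lambda(U,z)|_*\le c\eta(|v|+\eta)\le\frac\nu4\|v\|+c\eta^2 .
\]
With $m=c\eta^2+\alpha\eta/k_0$, identity \eqref{energy} therefore gives
\[
\frac d{dt}|v|^2+2\nu\|v\|^2\le\frac\nu2\|v\|^2+2m\|v\|\le\nu\|v\|^2+\frac{2m^2}\nu .
\]
Since $\nu\|v\|^2\ge2\kappa|v|^2$, we obtain
$|v(0)|\le e^{\kappa s}|U(s)|+\sqrt2\,m/(\nu k_0)$. By \eqref{constants} the last
term is at most $\eta+\alpha/(ck_0)$. Hence
\[
|U(0)|\le e^{\kappa s}|U(s)|+G(\omega).
\]
For general $s<0$, apply this successively on $[-1,0]$, $[-2,-1]$, and so on,
ending with the part of a unit interval that begins at $s$.
\end{proof}

\subsection{The stochastic flow and its dependence on $\lambda$}

\begin{theorem}\label{flow}
For all $\lambda\in\mathbb R$, $\omega\in\Omega^0$ and $x\in\tH$, system
\eqref{system} has exactly one solution $U(t)=\varphi^\lambda(t,\omega)x$ on
$[0,\infty)$ with $U(0)=x$. It is adapted, it belongs to $L^2(0,T;\tV)$ for all
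$T$, and
\begin{equation}\label{cocycle}
\varphi^\lambda(t+s,\omega)=\varphi^\lambda(t,\theta_s\omega)\circ\varphi^\lambda(s,\omega),
\qquad s,t\ge0 .
\end{equation}
Given $\omega\in\Omega^0$ and $T,\Lambda,r>0$, there is $L<\infty$ such that
\begin{equation}\label{continuity}
\sup_{0\le t\le T}|\varphi^\lambda(t,\omega)x-\varphi^{\lambda'}(t,\omega)x'|
\le L\bigl(|x-x'|+|\lambda-\lambda'|\bigr)
\end{equation}
whenever $|x|,|x'|\le r$ and $|\lambda|,|\lambda'|\le\Lambda$. Moreover, the set
$\{\varphi^\lambda(1,\omega)x:|x|\le r,\ |\lambda|\le\Lambda\}$ is relatively
compact in $\tH$.
\end{theorem}

\begin{proof}
Assume $T\ge1$, and let $z$ be given by Lemma \ref{OU} on $[0,T]$ with
$\alpha=0$. Take any $M\ge r+\sup_{[0,T]}R(\theta_t\omega)$. By
\eqref{absorb}, $M$ bounds on $[0,T]$ all the solutions under consideration.

\textbf{Step 1} (uniqueness and continuity). The difference $y$ of two
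solutions, with parameters $\lambda$ and $\lambda'$, satisfies Lemma
\ref{linear} with $|f|_*$ bounded by \eqref{lip}. Taking $n=0$ in \eqref{tail},
\[
|y(t)|^2\le|y(0)|^2+\frac2\nu\int_0^t\bigl(4c^2M^2|y|^2+c_0^2M^4|\lambda-\lambda'|^2\bigr)ds .
\]
Gronwall's lemma gives \eqref{continuity} and uniqueness.

\textbf{Step 2} (existence). Let $\pi$ be the nearest point projection of $\tH$
onto the closed ball of radius $M$; it is $1$-Lipschitz. For
$U\in C([0,T];\tH)$ put $\Phi(U)=z+y$, where $y$ is given by Lemma \ref{linear}
with $y(0)=x$ and $f=-B_\lambda(\pi U,\pi U)$. By \eqref{tail} and \eqref{lip},
\[
|\Phi(U)(t)-\Phi(U')(t)|^2\le\frac{4c^2M^2}\nu\int_0^t|U-U'|^2ds .
\]
So the iterates $\Phi^j(0)$ converge uniformly to a fixed point $U^M$. It solves
the equation with the nonlinearity multiplied by
$\chi=M^2/\max\{M,|U^M|\}^2$. Proposition \ref{apriori} gives $|U^M|\le M$, so
$\chi=1$ and $U^M$ is a solution. As $T$ is arbitrary, uniqueness yields a
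solution $U$ on $[0,\infty)$, and also \eqref{cocycle}.

The iteration converges for every deterministic integer $M$, and its iterates are
adapted. Hence $U=\lim_{M\to\infty}U^M$ is adapted.

\textbf{Step 3} (compactness). Apply \eqref{tail} to $y=U-z$, for which
$|f|_*\le cM^2$. We get
\[
|Q_n(U(1)-z(1))|^2\le e^{-\nu k_{n+1}^2}r^2+\frac{c^2M^4}{\nu^2k_{n+1}^2}.
\]
The right side tends to zero as $n\to\infty$, uniformly in $x$ and $\lambda$.
A bounded subset of $\tH$ with uniformly small tails is relatively compact.
\end{proof}

Uniqueness holds path by path, so any two stochastic flows associated with
\eqref{system} agree, for all $\lambda$, on a set of probability one. The map
$\varphi^\lambda$ is continuous in $(t,x)$ and measurable in $\omega$, hence
jointly measurable.

\section{Random dynamical systems}

\subsection{Random attractors}

Let $\varphi$ be a random dynamical system on a separable real Hilbert space
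$X$, that is, a jointly measurable family of continuous maps
$\varphi(t,\omega):X\to X$ with $\varphi(0,\omega)=I$ and the property
\eqref{cocycle}. We write $d_H(S,S')=\sup_{x\in S}\dist(x,S')$. The following
notion is taken from \cite{CF}.

\begin{definition}
A random attractor is a family of sets $\cA(\omega)$ such that
$\dist(y,\cA(\omega))$ is measurable for each $y\in X$ and, almost surely,
\begin{enumerate}
\item $\cA(\omega)$ is nonempty and compact;
\item $\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ for all $t\ge0$;
\item $d_H(\varphi(t,\theta_{-t}\omega)S,\cA(\omega))\to0$ as $t\to\infty$, for
every bounded $S\subset X$.
\end{enumerate}
\end{definition}

The radius $\max_{x\in\cA(\omega)}|x|$ is then a random variable. Indeed, it
exceeds $r$ exactly when $\dist(y,\cA(\omega))<|y|-r$ for some $y$ in a fixed
countable dense set.

\subsection{An estimate of the dimension}

Let $N(S,\epsilon)$ be the least number of sets of diameter at most $\epsilon$
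that cover $S$. The fractal dimension of $S$ is
\[
\dim_fS=\limsup_{\epsilon\to0}\frac{\ln N(S,\epsilon)}{\ln(1/\epsilon)} .
\]
It is an upper bound for the Hausdorff dimension $\dim_HS$.

\begin{theorem}\label{covering}
Let $\cA(\omega)$, $\omega\in\Omega^0$, be nonempty sets such that
$\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ and
$\diam\cA(\theta_{-t}\omega)$ grows at most polynomially as $t\to\infty$. Let
$\Pi$ be an orthogonal projection of finite rank $D$. Let $\tau>0$, and let
$g\ge0$ be a random variable with $\tau Eg\le1/8$. Put
$a=\int_0^\tau g(\theta_t\omega)dt$. Suppose that for all $\omega\in\Omega^0$ and
$x,x'\in\cA(\omega)$, the vector $y=\varphi(\tau,\omega)x-\varphi(\tau,\omega)x'$
satisfies
\begin{equation}\label{hyp}
|y|^2\le e^a|x-x'|^2,\qquad|(I-\Pi)y|^2\le\bigl(e^a-\tfrac34\bigr)|x-x'|^2 .
\end{equation}
Then $\dim_f\cA(\omega)\le12D$ almost surely.
\end{theorem}

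\begin{proof}
\textbf{Step 1} (one time step). Let $S\subset\cA(\omega)$ have diameter at most
$d$, where $d>0$. Then $\Pi\varphi(\tau,\omega)S$ lies in a $D$-dimensional ball
of radius $e^{a/2}d$. Taking a maximal $d/4$-separated subset and comparing
volumes, we cover this ball by at most $(1+8e^{a/2})^D\le(9e^{a/2})^D$ balls of
radius $d/4$. If two points of $\varphi(\tau,\omega)S$ project into the same
small ball, their squared distance is at most
\[
\tfrac14d^2+\bigl(e^a-\tfrac34\bigr)d^2\le\tfrac12e^{2a}d^2 ,
\]
because $(e^a-1)^2\ge0$. So $\varphi(\tau,\omega)S$ is the union of at most
$(9e^{a/2})^D$ subsets of $\cA(\theta_\tau\omega)$, each of diameter at most
$2^{-1/2}e^ad$.

\textbf{Step 2} (iteration). Start with the single set
$\cA(\theta_{-m\tau}\omega)$ and apply Step 1 $m$ times. With
$s_m=\int_{-m\tau}^0g(\theta_t\omega)dt$, this covers $\cA(\omega)$ by at most
$N_m$ sets of diameter at most $d_m$, where
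\[
N_m=\bigl(9^me^{s_m/2}\bigr)^D,\qquad
d_m=2^{-m/2}e^{s_m}\bigl(1+\diam\cA(\theta_{-m\tau}\omega)\bigr).
\]
By Birkhoff's theorem for the ergodic flow $(\theta_{-t})$, we have
$s_m/m\to\tau Eg\le1/8$ almost surely. Now $\ln9+\frac1{16}<\frac{12}5$ and
$\frac12\ln2-\frac18>\frac15$. Hence $N_m\le e^{12Dm/5}$ and $d_m\le e^{-m/5}$
for all large $m$. For $e^{-m/5}\le\epsilon<e^{-(m-1)/5}$ we then have
$N(\cA(\omega),\epsilon)\le e^{12Dm/5}$, and the claim follows.
\end{proof}

\section{Application to the shell model}

\subsection{The attractor and its upper semicontinuity}

Call a solution \emph{complete} if it is defined on $\mathbb R$ and its norm
grows at most polynomially as $t\to-\infty$. Set
\[
\cA_\lambda(\omega)=\{U(0):\ U\text{ is a complete solution for }\lambda\text{ and }\omega\}.
\]
Translation gives
$\varphi^\lambda(t,\omega)\cA_\lambda(\omega)=\cA_\lambda(\theta_t\omega)$. Letting
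$s\to-\infty$ in \eqref{absorb} shows that
\begin{equation}\label{radius}
|x|\le R(\omega)\qquad\text{for }x\in\cA_\lambda(\omega),\ |\lambda|\le\Lambda .
\end{equation}
The remaining properties follow from one compactness statement.

\begin{lemma}\label{limit}
Let $\lambda_j\to\lambda$, $t_j\to\infty$ and $e^{-\kappa t_j}|x_j|\to0$. Then a
subsequence of $\varphi^{\lambda_j}(t_j,\theta_{-t_j}\omega)x_j$ converges to a
point of $\cA_\lambda(\omega)$.
\end{lemma}

\begin{proof}
Take $\Lambda\ge\sup|\lambda_j|$. Let $U^j$ be the solution on $[-t_j,\infty)$
with parameter $\lambda_j$ and $U^j(-t_j)=x_j$. By \eqref{absorb},
$\limsup_j|U^j(t)|\le R(\theta_t\omega)$ for every $t$. Use this bound at
$t=-m-1$ together with the compactness in Theorem \ref{flow}. It follows that for
each $m\in\mathbb N$ the sequence $U^j(-m)$, defined for large $j$, is relatively
compact. Along a diagonal subsequence it converges for every $m$. By
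\eqref{continuity}, $U^j$ then converges locally uniformly to a solution $U$ on
$\mathbb R$ with parameter $\lambda$. Since $|U(t)|\le R(\theta_t\omega)$, this
solution is complete by \eqref{R}.
\end{proof}

\begin{theorem}\label{attractor}
For every $\lambda\in\mathbb R$, the family $\cA_\lambda$ is a random attractor of
$\varphi^\lambda$, and it is the only one up to null sets. Its radius
$\rho_\lambda$ has moments of all orders. For every $\omega\in\Omega^0$ and
$\lambda_0\in\mathbb R$,
\begin{equation}\label{usc}
\lim_{\lambda\to\lambda_0}d_H\bigl(\cA_\lambda(\omega),\cA_{\lambda_0}(\omega)\bigr)=0 .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1} (attraction, compactness and semicontinuity). Lemma \ref{limit}
with $\lambda_j=\lambda$ shows that $\cA_\lambda(\omega)$ is nonempty. By
contradiction, it also shows that
\begin{equation}\label{attraction}
d_H\bigl(\varphi^\lambda(t,\theta_{-t}\omega)\{|x|\le r(t)\},\cA_\lambda(\omega)\bigr)\to0
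\quad\text{whenever }e^{-\kappa t}r(t)\to0 .
\end{equation}
In particular, bounded sets are attracted.

Next let $\lambda_j\to\lambda_0$ and $\xi_j\in\cA_{\lambda_j}(\omega)$. By
invariance and \eqref{radius},
$\xi_j=\varphi^{\lambda_j}(j,\theta_{-j}\omega)x_j$ with
$|x_j|\le R(\theta_{-j}\omega)$. By \eqref{R} and Lemma \ref{limit}, a subsequence
of $\xi_j$ converges to a point of $\cA_{\lambda_0}(\omega)$. For constant
$\lambda_j$ this is compactness, and in general it is \eqref{usc}.

\textbf{Step 2} (measurability). The sets
$\varphi^\lambda(m,\theta_{-m}\omega)\{|x|\le R(\theta_{-m}\omega)\}$ contain
$\cA_\lambda(\omega)$ and approach it by \eqref{attraction}. Hence
\[
\dist(y,\cA_\lambda(\omega))=\lim_{m\to\infty}\inf_\xi
\bigl|y-\varphi^\lambda(m,\theta_{-m}\omega)\bigl(R(\theta_{-m}\omega)\xi\bigr)\bigr| ,
\]
where $\xi$ runs over a countable dense subset of the unit ball. This is
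measurable. The moments of $\rho_\lambda$ are finite by \eqref{radius} and
\eqref{R}.

\textbf{Step 3} (uniqueness). We use the recurrence argument of Crauel
\cite{Crauel}. Let $\cA$ and $\cA'$ be two random attractors. By Poincar\'e's
theorem, for almost every $\omega$ there is a ball $S$ containing
$\cA'(\theta_{-m}\omega)$ for infinitely many $m\in\mathbb N$. For these $m$,
invariance gives $\cA'(\omega)\subset\varphi^\lambda(m,\theta_{-m}\omega)S$. Since
$\cA(\omega)$ is closed and attracts $S$, we get $\cA'(\omega)\subset\cA(\omega)$.
The reverse inclusion follows by symmetry.
\end{proof}

\subsection{The squeezing estimate}

Fix $\lambda$, take $\Lambda=|\lambda|$, and put
\[
g=\frac{4c_\lambda^2}\nu\rho_\lambda^2,\qquad a(t)=\int_0^tg(\theta_s\omega)\,ds .
\]
The integral is finite by \eqref{radius} and \eqref{R}.

\begin{lemma}\label{squeezing}
Let $x,x'\in\cA_\lambda(\omega)$ and
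$y(t)=\varphi^\lambda(t,\omega)x-\varphi^\lambda(t,\omega)x'$. For $t\ge0$ and
$n\ge0$,
\[
|y(t)|^2\le e^{a(t)}|y(0)|^2,\qquad
|Q_ny(t)|^2\le\bigl(e^{-\nu k_{n+1}^2t}+e^{a(t)}-1\bigr)|y(0)|^2 .
\]
\end{lemma}

\begin{proof}
At time $s$ both solutions lie in $\cA_\lambda(\theta_s\omega)$. By \eqref{lip},
$y$ satisfies Lemma \ref{linear} with
$\nu^{-1}|f(s)|_*^2\le g(\theta_s\omega)|y(s)|^2$. So \eqref{tail} gives
\[
|Q_ny(t)|^2\le e^{-\nu k_{n+1}^2t}|y(0)|^2+\int_0^tg(\theta_s\omega)|y(s)|^2ds .
\]
The case $n=0$ and Gronwall's lemma give the first estimate. Inserting that
estimate in the integral gives the second.
\end{proof}

\subsection{Finite dimensionality}

\begin{theorem}\label{dimension}
Let $\lambda\in\mathbb R$, and let the integer $n\ge0$ satisfy
\begin{equation}\label{condition}
(\nu k_{n+1})^2\ge64\,c_\lambda^2\,E\rho_\lambda^2 ,
\end{equation}
as all large $n$ do. Then, almost surely,
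\[
\dim_H\cA_\lambda(\omega)\le\dim_f\cA_\lambda(\omega)\le48n .
\]
In particular, $\dim_f\cA_\lambda(\omega)\le K\ln(2+|\lambda|+\nu^{-1})$ almost
surely, with a deterministic constant $K$ independent of $\lambda$ and $\nu$.
\end{theorem}

\begin{proof}
Take $\tau=2/(\nu k_{n+1}^2)$. Then \eqref{condition} says that $\tau Eg\le1/8$.
Since $e^{-2}<1/4$, Lemma \ref{squeezing} gives \eqref{hyp} with $\Pi=\Pi_n$ and
$D=4n$. The diameters grow at most polynomially by \eqref{radius} and \eqref{R}.
So Theorem \ref{covering} applies.

Condition \eqref{condition} can be written as
$2^n\ge\eta^{-1}\|\rho_\lambda\|_{L^2(P)}$. By \eqref{constants} and \eqref{R},
\[
\eta^{-1}\|\rho_\lambda\|_{L^2(P)}\le2\bigl(1+\kappa^{-1}\bigr)
\bigl(1+\kappa^{-1}\eta^{-1/\gamma}\|h^{1/\gamma}\|_{L^2(P)}\bigr).
\]
The right side is bounded by a polynomial in $|\lambda|$ and $\nu^{-1}$. Taking
the least admissible $n$ gives the last assertion.
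\end{proof}

\begin{remark}\label{comparison}
{\rm Theorem \ref{dimension} contains the quantitative statement of
\cite[Theorem 31]{BFT}. Write $Y=\nu k_{n+1}$. That statement derives
$\dim_H\cA_\lambda<K_3\,n\ln n$, for $n\ge2$, from the conditions
\[
\sqrt2\,C^2Y^{-3/2}\le K_1,\qquad Y\ge K_2\,E\bigl(R_1^2+C_*R_1/\nu\bigr).
\]
Here $K_1,K_2,K_3$ are absolute constants, $C_*>0$, the constant $C$ satisfies
$|B_\lambda(x,y)|\le C|x|\,\|y\|$, and $R_1\ge1$ is the random variable used there
as a bound for $\rho_\lambda^2$. Polarizing \eqref{cancel} shows that
$c_\lambda\le C$. The two conditions give $Y^{3/2}\ge\sqrt2\,c_\lambda^2/K_1$ and
$Y^{1/2}\ge\sqrt{K_2}\,ER_1$. Multiplying them,
\[
c_\lambda^2\,ER_1\le K_1(2K_2)^{-1/2}\,Y^2 .
\]
Since $k_n$ doubles with $n$, condition \eqref{condition} holds with $n+n_0$ in
place of $n$, for an absolute constant $n_0$. Thus
$\dim_f\cA_\lambda\le48(n+n_0)$, which is less than an absolute multiple of
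$n\ln n$.

Strictly speaking, $R_1$ is derived in \cite{BFT} as a bound for
$|x-\bar z|^2$, $x\in\cA_\lambda$, where $\bar z$ is a Gaussian vector with
$c_\lambda^2E\|\bar z\|^2\le k_0\nu/8$. Since $Y\ge K_2$, this reading gives
$c_\lambda^2E\rho_\lambda^2\le2c_\lambda^2ER_1+Y^2/(8K_2k_1^2)$. The inequality
$\|v\|^2\ge k_0|v|^2$ used there presupposes $k_1\ge1/2$, so only the absolute
constant $n_0$ changes.}
\end{remark}

\end{document}
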